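\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Infinitely many attracting periodic solutions throughout an open set of parameters of the two-dimensional border-collision normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional border-collision normal form is a four-parameter family of continuous maps with two affine pieces. It is known to have infinitely many stable periodic solutions in scenarios of codimension three and four. This paper shows that infinite coexistence also occurs with codimension zero: there is a non-empty open set of parameters at every point of which the map has infinitely many attracting periodic solutions. Thus finiteness of attractors is neither dense nor of full measure in this family.

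The proof has two parts. First, a planar piecewise-affine map with finitely many pieces is constructed that runs a program simulating itself, in such a way that any small perturbation is cancelled or corrected. Every nearby map is then infinitely renormalizable and has infinitely many sinks. Second, the normal form is shown to be universal: near one codimension-four point, its rescaled return maps approximate every piecewise-affine map with invertible branches on a row of rectangles.
\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:intro}

A system with several attractors cannot be forecast without knowledge of its initial state, and a system with infinitely many cannot even be summarized by a finite list of behaviors. It is therefore important to know whether infinite coexistence is an accident that a small change of parameters removes.

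For smooth maps, Newhouse \cite{Ne74} found open regions in which a residual set of maps has infinitely many sinks. Residual sets can have measure zero, as happens for the simplest such sinks \cite{TeYo86}, and Palis conjectured that systems with finitely many attractors are dense and typical \cite{Pa00}. Berger \cite{Be16} constructed open sets of finitely smooth families in which a generic family has infinitely many sinks at every parameter value. Berger and Biebler \cite{BeBi26} recently obtained infinitely many sinks at almost every parameter value for locally generic $C^\infty$ families. Mints and Turaev \cite{MiTu26} obtained open sets of parameter values for a locally dense set of families of surface diffeomorphisms. These constructions perturb the family in a function space, and do not apply to a prescribed family.

The prescribed family studied here is the two-dimensional border-collision normal form \cite{NuYo92},
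\begin{equation}
f(x,y)=\begin{cases}
(\tau_L x+y+\mu,\,-\delta_L x), & x\le 0,\\
(\tau_R x+y+\mu,\,-\delta_R x), & x\ge 0.
\end{cases}
\label{eq:f}
\end{equation}
It is the leading-order model for a fixed point of a continuous piecewise-smooth map meeting a switching manifold \cite{Si16}. Only the sign of $\mu$ matters, so we put $\mu=1$ and write $\xi=(\tau_L,\delta_L,\tau_R,\delta_R)$. The bounded attractors of (\ref{eq:f}) are all born from one point at $\mu=0$, so their coexistence makes the outcome of the bifurcation sensitive to arbitrarily weak noise \cite{DuNu99}.

Simpson \cite{Si14} showed that (\ref{eq:f}) has infinitely many attracting periodic solutions in a codimension-three scenario involving a coincident homoclinic connection. Earlier instances of this mechanism appear in \cite{GaTr83,DoLa08}. In \cite{Si14b}, the starting point of this paper, he found a second scenario, of codimension four, and determined how the number of attractors of each sequence falls as the parameters are perturbed. The first scenario was later extended to higher dimensions \cite{SiTu17}, and its codimension-two relative was unfolded in \cite{Si20}. In all of this work a generic perturbation leaves only finitely many of the attractors considered. Several classes of piecewise contractions are also known to be asymptotically periodic at almost every parameter value \cite{GaPi24}. One might therefore expect (\ref{eq:f}) to have finitely many attractors for typical $\xi$. The main result shows that this is false.

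\begin{theorem}
\label{th:main}
There is a non-empty open set of parameters $\xi\in\bR^4$, with $\delta_L<0<\delta_R$, at every point of which (\ref{eq:f}) has infinitely many attracting periodic solutions. These solutions lie in a compact set disjoint from the switching manifold.
\end{theorem}

Several ideas in the proof are borrowed. The encoding of a Turing machine by a planar piecewise-affine map is from \cite{Mo90,KoCo94}. Obtaining robustness from a hierarchy of self-simulations is an idea of G\'acs \cite{Ga86}. Removing an unknown systematic error by averaging over a finite group is the principle of dynamical decoupling \cite{ViKn99}, and making derivatives with respect to parameters vanish is central to \cite{Be16}. Universal dynamics was developed for smooth maps in \cite{BoDi02,Tu15}, and limits of long passages past a vanished periodic solution are classical \cite{NePa83}. The only deep result that is quoted is a finiteness theorem of Maurin \cite{Ma08}.

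The paper is organized as follows. In \S\ref{sec:backg}, Theorem \ref{th:main} is reduced to two independent theorems. The first, proved in \S\ref{sec:machine}, provides a map with many pieces for which infinite coexistence is robust. The second says that (\ref{eq:f}) imitates any such map. For this a codimension-four point is located in \S\ref{sec:point} and perturbed in \S\ref{sec:perturb}. Section \ref{sec:conc} contains a discussion, and two auxiliary lemmas are proved in the appendices. The notation of \S\ref{sec:machine} is independent of that of \S\ref{sec:point} and \S\ref{sec:perturb}.

%=====================================================================
\section{Row maps and periodic solutions}
\label{sec:backg}

Let $f^L,f^R$ be the two affine maps in (\ref{eq:f}) and $A_L,A_R$ their matrices. For a word $\cS$ in the letters $L,R$, let $f^{\cS}$ be the corresponding composition, first letter first. A set \emph{follows} $\cS$ if all its points have this itinerary and avoid $x=0$ while doing so.

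Finitely many compact subsets of the plane form a \emph{row} if they lie in pairwise disjoint closed vertical strips. A \emph{column} is defined likewise with horizontal strips. A \emph{row map} $F$ consists of a row of rectangles $K_1,\ldots,K_p$ and invertible affine \emph{branches} $F_j:K_j\to\bR^2$. The images may overlap. A \emph{sink} of $F$ is a periodic orbit in the interior of $\bigcup K_j$ whose multipliers have modulus less than $1$.

\begin{theorem}
\label{th:robust}
There is a row map such that every row map with the same rectangles and sufficiently close branches has sinks of arbitrarily large minimal period.
\end{theorem}

\begin{theorem}
\label{th:universal}
There is a point $\xi_*$, with $\delta_L<0<\delta_R$, that has the following property. For every row map $F$ and every $\Delta>0$ there are $\xi$ within $\Delta$ of $\xi_*$, an invertible affine map $\Phi$, and non-empty words $\cS_j$, such that each $\Phi(K_j)$ follows $\cS_j$ and the coefficients of $\Phi^{-1}\circ f^{\cS_j}\circ\Phi$ are within $\Delta$ of those of $F_j$.
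\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:universal} to the map of Theorem \ref{th:robust}. With $\Phi$ and the $\cS_j$ fixed, its conclusion is an open condition on $\xi$. Wherever it holds, a sink of minimal period $k$ of the induced row map gives an attracting periodic solution of (\ref{eq:f}) with at least $k$ points. This solution lies in the union of the first $|\cS_j|$ iterates of the sets $\Phi(K_j)$.
\end{proof}

%=====================================================================
\section{A row map that reproduces itself}
\label{sec:machine}

Here we prove Theorem \ref{th:robust}. In \S\ref{sub:interp} we build a row map that executes programs stored in the leading digits of its coordinates. A suitable program makes it act on the remaining digits as a copy of itself. Ordinarily a perturbation would be greatly magnified in the copy. In \S\ref{sub:defect} and \S\ref{sub:renorm} we design the program so that it is not.

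Let $\bA=\bZ[\frac16]$ and $G=GL_2(\bA)$, and let $\cG$ be the group of maps $z\mapsto Az+b$ with $A\in G$ and $b\in\bA^2$. Let $D_4\subset G$ be the group of eight symmetries of the square, and let $\Omega=(-10,10)^2$.

\subsection{An interpreter}
\label{sub:interp}

A \emph{program} is a finite list of instructions acting on a datum $(x,y)\in\Omega$. With $a\in\{-1,2^{\pm1},3^{\pm1}\}$, the \emph{unconditional} instructions are
\[
x\mapsto ax,\quad y\mapsto ay,\quad x\mapsto x+1,\quad y\mapsto y+1,\quad x\mapsto x+y,\quad y\mapsto y+x .
\]
A \emph{conditional} instruction does nothing if $-1<x<0$, and replaces $x$ by $\phi(x)$ if $0<x<1$. We allow $\phi(x)=ax$, $\phi(x)=x-\frac14$ (\emph{closing}), and $\phi(x)=x+\frac14$ (\emph{opening}). We also include five distinct \emph{idle} instructions $I_0,\ldots,I_4$, which are conditional with $\phi(x)=x$.

\begin{lemma}
\label{le:interp}
For small $\eta>0$ there is a row map $F$, with branches in $\cG$, that has the following properties.
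\begin{enumerate}
\item[i)] Each conditional instruction is carried out by its own two \emph{test} branches. In translated local coordinates their rectangles are $\{\eta\le\pm x\le1,\ |y|\le10\}$. Nothing else in $F$ depends on $\eta$.
\item[ii)] For every program of length $n$ there is a chart in $\cG$ in which an orbit segment of $F$, called a \emph{pass}, executes the program. The pass stays in the interiors of the rectangles if the datum stays in $\Omega$ and has $\eta<|x|<1$ at each conditional instruction.
\item[iii)] The itinerary of a pass is independent of the datum, apart from one test branch for each conditional instruction. At a test the local coordinates are $(x,Y+\lambda y)$. Here $(x,y)$ is the current datum, $|Y|\le1$ is independent of the datum, and $0<\lambda\le\frac12$ depends only on $n$.
\item[iv)] A pass has $\cO(n^3)$ steps. The number of visits to each non-test branch is unchanged if the instructions are permuted.
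\item[v)] One branch has an attracting fixed point in the interior of its rectangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=[-10,10]$. There are finitely many \emph{states}, each owning a copy of $J^2$, and these copies are placed side by side by integer translations. We use finitely many symbols $d=0,1,2,\ldots$ and put $p_d(t)=(30d+t)/M$, where $M$ is a power of $2$ so large that $p_d(J)\subset[-1,1]$ for every symbol. The coordinate $p_{d_1}\circ\cdots\circ p_{d_k}(x)$ represents a stack of symbols with the real number $x$ beneath it. The second coordinate likewise represents a stack above $y$.

Pushing $d$ is one branch on $J^2$. Popping uses one branch $p_d^{-1}$ for each symbol. These branches are defined on disjoint strips, and each leads to a state of our choice. In states that pop the second stack we interchange the coordinates, so that all strips are vertical. Hence any two-stack procedure with finite control is a row map.

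Regard the stacks as the parts of a tape to the left and right of a head. The bottom symbol of each is an end marker, $1$. The symbol $2$ is reserved, and larger symbols stand for the instructions and two brackets. Between the markers the tape initially reads $\langle s_1\cdots s_n\rangle\,0^{n+1}$, and the head is at the left end. This defines the chart. One \emph{round} is as follows.
\begin{enumerate}
\item Delete $s_1$ and remember it in the state. The tape is now $w\,0^{n+1}$, with $|w|=n+1$.
\item Walk to the right end and back.
\item Repeatedly carry the first symbol to the right end, until the tape is $0^{n+1}w$. Walk to the right end and back. Continue carrying until the tape is $w\,0^{n+1}$.
\item Insert $s_1$ before the closing bracket and return to the left end.
\end{enumerate}
The brackets tell the control when each phase is complete.

An instruction involving only $x$, including any conditional one, is executed at the start of step 2, with the left marker temporarily popped. The first coordinate is then $x$ itself. An instruction involving only $y$ is executed similarly at the right end. The instruction $x\mapsto x+y$ is executed in step 2, when the head is between $w$ and $0^{n+1}$, by adding the second coordinate to the first. The stacks have equal depth, and $p_d(t)+p_{d'}(t')=p_{d+d'}(t+t')$. So the only effect on the tape is to turn the left marker into $2$, and we walk there and restore it. The instruction $y\mapsto y+x$ is executed in the same way in step 3.

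After $n$ rounds the tape has its initial form. This gives (i)--(iii). A round takes $\cO(n^2)$ steps. Within it the symbols $s_2,\ldots,s_n$ are all treated alike: each is passed equally often in each phase, and each is carried once over each of the others. The counts for a round thus depend only on $s_1$ and on the multiset of the other instructions, which gives (iv). For (v), add a state that maps to itself by $z\mapsto z/2$.
\end{proof}

Any $g\in\cG$ can be executed by unconditional instructions on any compact $C$ with $C\cup g(C)\subset\Omega$. Indeed $\bA$ is a Euclidean ring, so the linear instructions generate $G$. Conjugating by a strong contraction keeps all intermediate sets close to the origin, and it remains to add a small $t\in6^{-i}\bZ$ to a coordinate. Choose $2^k/6^i$ and $3^l/6^i$ in $(\frac13,1]$. Then $t$ is a sum of these numbers and their negatives, and the terms can be ordered so that the partial sums stay in $[-1,1]$. To add one term $\lambda$, multiply by $1/\lambda$, add $1$, and multiply by $\lambda$, always performing contracting factors first.

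We may therefore work with \emph{schemes}, meaning finite lists of elements of $\cG$ and conditional instructions. A scheme is \emph{legal} for a finite family of compact sets if, at each conditional instruction, each set lies in one of the regions $\{0<\pm x<1,\ |y|<1\}$. After a rescaling of the chart, a legal scheme becomes a program.

\subsection{Defects and their cancellation}
\label{sub:defect}

Perturb each branch $A_jz+b_j$ to
\begin{equation}
{\rm e}^{e_j/2}\exp(X_j)A_jz+b_j+t_j,\qquad e_j\in\bR,\quad X_j\in\mathfrak{sl}_2,\quad t_j\in\bR^2 .
\label{eq:perturbed}
\end{equation}
Let $\nu$ be $-4$ times the first component of $t_+-t_-$, where $\pm$ refer to the two closing branches. If all $e_j$ and $X_j$ vanish, the closing instruction thus produces a relative horizontal displacement of $-(1+\nu)/4$.

Let $g(z)=Az+b$ be a composition of unperturbed branches and charts, and let $\tilde Az+\tilde b$ be its perturbed version. Then $\ln(\det\tilde A/\det A)$ is exactly the sum of the $e_j$ along the itinerary. Let $X(g)\in\mathfrak{sl}_2$ be the first-order variation of $\tilde AA^{-1}$ modulo scalars. Let $t(g)=\tilde b-(1+\nu)b$, computed with all $e_j$ and $X_j$ set to zero. The \emph{defect} of $g$ is
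\[
c(g)=(X(g),t(g))\in V=\mathfrak{sl}_2\oplus\bR^2 .
\]
It is linear in the $X_j$ and $t_j$. Let $\rho(A)(X,t)=(AXA^{-1},At)$. If $g$ has linear part $A$, then
\begin{equation}
c(g\circ h)=c(g)+\rho(A)\,c(h).
\label{eq:cocycle}
\end{equation}

Suppose the sets of a family carry labels. A legal scheme is \emph{uniform} if its linear part, its defect, and its number of visits to each branch depend only on the label of a set, wherever the scheme occurs in any program.

\begin{lemma}
\label{le:move}
Suppose a vertical or horizontal line strictly separates a family into parts $P$ and $P'$, and let $w\in\bA^2$. There is a scheme that fixes $P$, translates $P'$ by $w$, and is uniform when all sets have the same label.
\end{lemma}

\begin{proof}
Conjugating by $D_4$, assume that $P'$ is on the right. By Lemma \ref{le:interp}(iii) and the choice of $\nu$, the defects on the two sides of a closing instruction differ by a vector $(Z,(0,\zeta))$. This vector is the same for all closing instructions of a program.

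Conjugate the instruction by $z\mapsto\sigma(z-z_0)/(4m)$, where $m$ is a power of $2$ and $\sigma=\diag(\pm1,\pm1)$. This moves one part horizontally by $m$, in the direction of the other. The part that moves receives the extra defect $(\sigma Z\sigma,4m\sigma(0,\zeta))$. The second sign in $\sigma$ is at our disposal. Suppose a part is moved twice, by the same amount and in the same direction, using both choices of this sign. Its total extra defect is then $(Z+\sigma_0Z\sigma_0,0)$, where $\sigma_0=\diag(1,-1)$. This does not depend on the amount or the direction. Hence the following two schemes are uniform.

A \emph{jump} moves $P'$ left by $2m$, then $P$ left by $m$ twice, then $P'$ left by $2m$. It is legal for large $m$, and its relative displacement is $(-2m,0)$. An \emph{approach} moves $P'$ left by $m$ twice, then $P$ right by $m$ twice. It applies when $P'$ lies about $4m$ to the right of $P$, and $m$ is much larger than the widths of the two parts.

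Now conjugate either scheme by $(x,y)\mapsto(x,\lambda(y+sx))$, where $s\in\bA$ and $\lambda$ is a small power of $\frac12$. This ensures $|y|<1$ at the tests, and gives the displacement any vertical component in $\bA$.

First use a jump to lift $P'$ above $P$. Next use a jump with $x$ and $y$ interchanged to make the total horizontal displacement $w_1+4m$, with $m$ large. Finish with an approach, and an unconditional translation that restores $P$.
\end{proof}

For nearby $w$ the same step lengths can be used, with only the shears and translations changing slightly. So legality holds with a margin that is locally uniform in $w$.

\begin{lemma}
\label{le:stage}
Let $B_1,\ldots,B_m$ be a labelled row or column. Let $g_i\in\cG$ have linear parts that depend only on the label of $B_i$. Then some uniform scheme acts as $g_i$ on each $B_i$.
\end{lemma}

\begin{proof}
Assume the sets form a row, numbered from the left. First let the $g_i$ be translations. Using an unconditional translation, and Lemma \ref{le:move} on the tails $\{B_i,\ldots,B_m\}$, bring each $B_i$ to $g_i(B_i)+(iN,0)$, with $N$ large. For $i=m,\ldots,1$, in this order, move the $i$th tail left by $N$. This realizes any translations, even with overlapping images.

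Every element of $G$ is a product of matrices $h^{-1}\diag(a,1)h$, with $h\in G$ and $a\in\{-1,2^{\pm1},3^{\pm1}\}$. This is because an elementary shear is, up to conjugacy, its own commutator with $\diag(2,1)$. So it suffices to apply one such matrix to the sets with a given label.

Translate the sets so that their images under $h$ form a column, with the chosen sets in $x>0$ and the others in $x<0$. Apply $h$, and then the conditional instruction $x\mapsto ax$ conjugated by a contraction. The sets still form a column. Translate them so that their images under $h^{-1}$ form a row, and apply $h^{-1}$. Uniformity follows from (\ref{eq:cocycle}).
\end{proof}

Thus any number of sets can be steered with only one unknown defect for each label. The next lemma removes these defects. Fix a finite set $\cA\supset D_4$ of \emph{letters} that generates $G$ as a semigroup. An assignment $c:\cA\to V$ extends to words by (\ref{eq:cocycle}). Call a list $S_1,\ldots,S_k\in G$ \emph{balanced} if $\sum_i\rho(S_i^{-1})=0$.

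\begin{lemma}
\label{le:algebra}
There are non-empty words $W(A)$ with product $A$, for $A\in G$, and a linear map $c\mapsto v\in V$, such that
\begin{equation}
c(W(A))=v-\rho(A)v
\label{eq:coboundary}
\end{equation}
for every $A$ and every assignment $c$. Moreover, for some $k\ge2$ there are balanced lists of lengths $k$ and $k-1$.
\end{lemma}

This is proved in Appendix \ref{app:algebra}. The right-hand side of (\ref{eq:coboundary}) is the defect produced by a change of coordinates.

\subsection{Renormalization}
\label{sub:renorm}

Two kinds of error cannot be cancelled. Errors in determinants simply add. Also, the two rectangles of a test in the copy must be separated by a test of the original that has the same proportions, so there is no margin. We handle both by letting the program depend on the perturbation, within a finite list. This is permitted because a program is only a choice of chart.

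\begin{proof}[Proof of Theorem \ref{th:robust}]
Let $F$ have $p$ branches. In Steps 1 and 2 we take its rectangles $K_j$ with $\eta=0$. The two rectangles of a test are then the halves of a rectangle $Q$, which is $[-1,1]\times[-10,10]$ in local coordinates. Words are read in order of application.

\medskip\noindent\emph{Step 1: a word for each branch.}
Let $S_1,\ldots,S_{2k-1}$ be the two lists of Lemma \ref{le:algebra}, one after the other. For a branch with linear part $A_j$, put
\[
W_j^0=W(S_1)\,W(S_2S_1^{-1})\cdots W(A_jS_{2k-1}^{-1}).
\]
Mark the junctions between consecutive blocks. The linear parts accumulated at the marks are the $S_i$. So the marks form two balanced groups, of sizes $k$ and $k-1$. For a non-test branch put $W_j=W_j^0$.

Add two letters $\sigma_\pm$, with linear part $I$. Let $d$ run over representatives of $D_4/\{\pm I\}$, starting with $I$. The twelve matrices
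\[
\lambda_dd,\quad \tfrac12\lambda_dd,\quad -\tfrac13\lambda_dd,\qquad\text{where }\lambda_I=1\text{ and otherwise }\lambda_d=\tfrac1{36},
\]
form a balanced list, because $1+2-3=0$ and $\sum_d\Ad_d=0$ on $\mathfrak{sl}_2$. Let $V_\pm$ be a word with product $I$ that consists of twelve letters $\sigma_\pm$, each followed by a block $W(\cdot)$. The blocks are chosen so that the linear parts accumulated before the twelve letters are the twelve matrices, beginning with $I$. For a test branch on the side $\pm$, put
\[
W_j=V_\pm\,W(I/36)\,V_\mp\,W(36I)\,W_j^0 .
\]
At every letter $\sigma_\pm$ except the initial one, the image of $K_j$ has width less than $0.6$.

By (\ref{eq:cocycle}) and balance, the defects of $\sigma_\pm$ contribute nothing. So for any assignment of defects to $\cA\cup\{\sigma_\pm\}$,
\begin{equation}
c(W_j)=v-\rho(A_j)v\qquad\text{for all }j.
\label{eq:Wj}
\end{equation}
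This remains true if one extra defect is inserted at all marks of a balanced group.

\medskip\noindent\emph{Step 2: the scheme.}
Factor each $F_j$ into maps in $\cG$ whose linear parts are the successive letters of $W_j$. Choose the translations so that all intermediate images of all the $K_j$ form a row, to the right of $\bigcup K_j$. Call the $K_j$ and these images \emph{boxes}, and label each box by the letter to be applied to it next. We construct a scheme, in three parts, that applies to each box its next map. Until they are separated in part (b), the two halves of each $Q$ are treated as one set.

(a) For each $j$ and each of its two groups of marks, translate and contract the boxes so that those at these marks lie in $0<x<1$ and all others lie in $-1<x<0$, with $|y|<1$. Then undo this. Call the moment in between a \emph{station}. Include one more station, at which all boxes are on the left. Idle instructions will be inserted at the stations.

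(b) Apply Lemma \ref{le:stage} with linear part $\lambda I$ for boxes labelled in $\cA$, and $\diag(1,\lambda)$ for the others, where $\lambda$ is a small power of $\frac12$. Arrange the images in a column in $|y|<1$ as follows. Each $Q$ keeps its local $x$-coordinate. The other boxes labelled $\sigma_\pm$ lie in $0<\pm x<1$. The remaining boxes lie in $-1<x<0$.

Let $\gamma(x,y)=(\gamma_0+\gamma_1x,y)$ be an element of $\cG$ near the identity, to be chosen later. Apply $\gamma$, the opening instruction, and $\gamma^{-1}$. We call this the \emph{tight test}. It separates the halves of each $Q$ by a gap. Use Lemma \ref{le:move} to translate everything on the right by $(-1/(4\gamma_1),2)$. The boxes now form a column, and the maps applied to them so far do not depend on $\gamma$.

(c) Complete the required maps by Lemma \ref{le:stage}.

The scheme is legal except for the rectangles $Q$ at the tight test. Its defects and visit counts depend only on the letter.

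\medskip\noindent\emph{Step 3: a set of perturbations.}
The margins of legality are uniform for $\gamma$ near the identity. Fix $\eta$ so small that, apart from the same exception, all tests have $5\eta<|x|<1-5\eta$. We require this on the $10\eta$-neighborhoods of the $K_j$ and their successive images, for all $\gamma$ within $10\eta$ of the identity.

The units of $\bA$ are dense in $\bR$. So there is a finite set of such $\gamma$ with the following property. Whenever $|\ell_0|,|\ell_1-1|\le\eta$, one of them satisfies
\begin{equation}
|\ell_0+\ell_1\gamma_0|<\eta/2,\qquad|\ell_1\gamma_1-1|<\eta/2 .
\label{eq:gamma}
\end{equation}
Convert the corresponding schemes to programs. Let $L$ be a large integer. Distribute $5Lp$ copies of each of $I_0,\ldots,I_4$ among the stations, in all possible ways. This gives a finite list of programs, each of length $\cO(L)$.

Put $\omega_j=L,\,L^2,\,L^3,\,-L^3$ for the right-hand test branches of $I_1,I_2,I_3,I_4$, respectively, and $\omega_j=0$ for all other branches. Let $u_i$ be the value of $e_j$ on the right-hand branch of $I_i$ minus its value on the left-hand branch. Let $\cU$ be the set of maps with branches (\ref{eq:perturbed}) such that
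\begin{equation}
|X_j|<\ee,\qquad|t_j|<\ee^{1/2},\qquad|e_j-\omega_j\ee|<2\ee,\qquad\ee/2<u_0<\ee ,
\label{eq:U}
\end{equation}
and in which each pair of test rectangles is replaced by $\{\eta\le\pm\ell\le1,\ |y|\le10\}$. Here each test has its own function $\ell=\ell_0+\ell_1x+\ell_2y$, with
\begin{equation}
|\ell_0|<\eta,\qquad|\ell_1-1|<\eta,\qquad|\ell_2|<\eta/10 .
\label{eq:ell}
\end{equation}
The number $\ee$ is chosen last. We claim that every map in $\cU$ induces, in some affine chart, another map in $\cU$.

\medskip\noindent\emph{Step 4: choice of program.}
Given a map in $\cU$, choose $\gamma$ satisfying (\ref{eq:gamma}) for the function $\ell$ of its opening test. The $j$th new branch will be the composition of the passes along $W_j$. Its logarithmic determinant error is
\[
e_j'=e_j^0+\sum_{i=0}^4q_{ij}u_i ,
\]
where $q_{ij}$ counts the visits to the right-hand branch of $I_i$. By Lemma \ref{le:interp}(iv), $e_j^0$ does not depend on the distribution of the idle instructions, and $|e_j^0|\le CL^3\ee$ with $C$ independent of $L$.

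A copy of $I_i$ at one of the two stations belonging to $j$ adds $k$ or $k-1$ to $q_{ij}$, and affects no other $q$. Unused copies go to the last station. So the $q_{ij}$ can be any integers in $[k^2,5L]$.

Start with $q_{ij}=k^2$. Increase $q_{4j}$, if necessary, until $e_j'\le\omega_j\ee$. Then increase $q_{3j},q_{2j},q_{1j},q_{0j}$ in turn, each as far as this inequality allows. The increments of $q_{4j}$ and $q_{3j}$ are bounded independently of $L$, and the others are at most $3L$. For large $L$ this is feasible, and it gives $|e_j'-\omega_j\ee|<\ee$.

We make one exception. For the right-hand branch of $I_0$ we copy the counts of the left-hand branch, and increase $q_{0j}$ by one. The words of these two branches contain the same letters with the same multiplicities, so they have equal $e_j^0$. Hence $u_0'=u_0$ exactly. The last two conditions in (\ref{eq:U}) therefore hold for the new branches.

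\medskip\noindent\emph{Step 5: the remaining errors.}
On any box, the defect of a pass is a vector that depends only on the letter, plus terms from idle instructions. The term from one idle instruction is the same at all marks of a balanced group. So (\ref{eq:Wj}) holds for some $v=(X_v,t_v)$ that depends linearly on the perturbation. Conjugate the new branches by
\[
\Phi(z)=(1+\nu)\exp(X_v)z+t_v ,
\]
replacing each branch $g$ by $\Phi^{-1}\circ g\circ\Phi$. Write the results in the form (\ref{eq:perturbed}), with errors $e_j',X_j',t_j'$. For each of our finitely many programs, these are smooth functions of the old errors.

By (\ref{eq:Wj}), the first-order part of $X_j'$ vanishes. Hence $X_j'=\cO(\ee^2)$. If all $e_j$ and $X_j$ vanish, then $X_v=0$ by (\ref{eq:coboundary}). The composition along $W_j$ is then exactly
\[
z\mapsto A_jz+(1+\nu)b_j+t_v-A_jt_v ,
\]
which is $\Phi\circ F_j\circ\Phi^{-1}$. So in that case $t_j'=0$, whatever the $t_j$ may be. Hence in general $t_j'=\cO(\ee)$. For small $\ee$, all of (\ref{eq:U}) holds.

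For each $Q$, let $\ell'$ be the pull-back of the function $\ell$ of the opening test, under $\Phi$ followed by the perturbed orbit segment up to the tight test. Without perturbation this segment is $(x,y)\mapsto(\gamma_0+\gamma_1x,Y+\lambda'y)$, with $|Y|\le1$ and $|\lambda'|\le\frac12$. Thus as $\ee\to0$,
\[
\ell'=(\ell_0+\ell_1\gamma_0+\ell_2Y)+\ell_1\gamma_1x+\ell_2\lambda'y+o(1).
\]
By (\ref{eq:gamma}), $\ell'$ satisfies (\ref{eq:ell}). The test domains defined by $\ell'$ pass the tight test correctly by definition. Every other step has a margin, so it is admissible for small $\ee$. This proves the claim.

\medskip\noindent\emph{Step 6: sinks.}
By Lemma \ref{le:interp}(v), every map in $\cU$ has a sink. A sink of the induced map with $m$ points gives a sink of the original map. This sink contains $m$ points in the initial state of the interpreter, and at least one point in another state. By induction, every map in $\cU$ has sinks of arbitrarily large minimal period. Finally take $\ell=x$ in every test. The conditions (\ref{eq:U}) then define a non-empty open set of row maps.
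\end{proof}

%=====================================================================
\section{A codimension-four point of the normal form}
\label{sec:point}

We now return to (\ref{eq:f}). In \S\ref{sub:curve} we find a curve of parameters on which a repelling focus is connected to itself and to a period-$21$ solution undergoing a border collision. In \S\ref{sub:tangency} we select $\xi_*$ on this curve.

\subsection{A curve of connections}
\label{sub:curve}

For small $\ee>0$, write
\[
\tau_L=a\ee^2/\beta,\qquad\delta_L=-\ee,\qquad\tau_R=c,\qquad\delta_R=\beta/\ee^2 .
\]
Orbits correspond to solutions of
\begin{equation}
x_{n+1}=1+\tau_nx_n-\delta_{n-1}x_{n-1},
\label{eq:rec}
\end{equation}
where $\tau_n$ and $\delta_n$ are chosen by the sign of $x_n$. The fixed point $q$ of $f^R$ has $x_q=1/(1-c+\delta_R)>0$. Its multipliers are $r{\rm e}^{\pm{\rm i}\theta}$, where $r^2=\delta_R$ and $\cos\theta=c\ee/(2\sqrt\beta)$.

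We use terms of four types. A term is \emph{small} if $x_n=X_n/\delta_R$ with $X_n\ge0$ bounded. It is \emph{positive} if $x_n=u_n>0$ is of order one, and \emph{negative} if $x_n<0$ is of order one. A positive term forces two \emph{large} terms, $x_{n+2}\approx-\beta u_n/\ee^2$ and $x_{n+4}\approx-\beta u_n/\ee$. Put $u_n=0$ unless $x_n$ is positive, and $X_n=0$ unless $x_n$ is small. By (\ref{eq:rec}), every term that is not large satisfies
\begin{equation}
x_n=1+cu_{n-1}-au_{n-3}-\beta u_{n-6}-X_{n-2}+\cO(\ee).
\label{eq:limit}
\end{equation}

\subsubsection*{Two orbits homoclinic to $q$}

Prescribe the types of the terms and rescale each term by its power of $\ee$. If $x_{n-1}$ is small, positive or large, then (\ref{eq:rec}) can be solved for its rescaled value, with coefficients analytic at $\ee=0$. Solving backwards from $q$ in this way defines two sequences.

The sequence $O_1$ has $x_5=x_6=x_q$, a positive term at time $0$, and large terms at times $2,4$. Its other terms are small. At $\ee=0$, (\ref{eq:limit}) gives
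\[
u_0=1/\beta,\qquad X_{-2}=1-1/\beta,\qquad X_{-1}=1+c/\beta,\qquad X_1=1-a/\beta .
\]
The sequence $O_2$ has $x_8=x_9=x_q$, positive terms at times $0,3$, and large terms at times $2,4,5,7$. Its other terms are small. At $\ee=0$,
\[
u_0=\frac{\beta-a}{\beta^2},\quad u_3=\frac1\beta,\quad X_{-2}=1-u_0,\quad X_{-1}=1+cu_0,\quad X_1=1-\frac1\beta-au_0 .
\]
In both sequences the remaining small terms have $X_n=1+\cO(\ee)$, uniformly in $n$. Both tend to $q$ in backward time, since $f^R$ is expanding. Let $g_2$ denote the value of $X_1$ for $O_2$.

\subsubsection*{A period-$21$ solution}

Let $\cW=LRL^4R^2L^5R^2L^4R$, and put $h_-=f^{L\cW}$ and $h_+=f^{R\cW}$. Use coordinates $(x,u)$ with $y=-\delta_Ru$. These maps then send $(x_1,x_0)=(x,u)$ to $(x_{22},x_{21})=(x',u')$. The positive terms occur at times $0,3,8,9,15,16,21$, and the negative terms at times $6,14$. The other terms between times $2$ and $20$ are large.

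Put $X=\delta_Rx$ for $h_+$ and $X=0$ for $h_-$. Up to $\cO(\ee)$, (\ref{eq:limit}) gives
\begin{equation}
\begin{gathered}
x_3=1-au-X,\qquad x_6=1-ax_3-\beta u,\qquad x_8=1,\qquad x_9=1+c-\beta x_3,\\
x_{14}=1-\beta,\qquad x_{15}=1-\beta x_9,\qquad x_{16}=1+cx_{15},
\end{gathered}
\label{eq:cycle}
\end{equation}
and therefore
\begin{equation}
u'=1-\beta+\beta^2(1+c-\beta)+\beta^3(au+X),\qquad x'=1-\beta+c(2u'-1).
\label{eq:h}
\end{equation}

Let $M_\pm$ be the matrices of $h_\pm$. Counting letters gives $\det M_-=-\beta^6\ee^3$ and $\det M_+=\beta^7$. By (\ref{eq:h}), their dominant eigenvalues are
\[
\lambda=a\beta^3+\cO(\ee),\qquad\gamma=2c\beta^3\delta_R(1+\cO(\ee)),
\]
and their other eigenvalues are $\cO(\ee^2)$. The dominant eigenvectors are $e_-=-(1,\frac1{2c}+\cO(\ee))$ and $e_+=(1,\frac1{2c}+\cO(\ee))$.

Let $(g_0,\bar u)$ be the fixed point of $h_-$, and put $o=(0,\bar u)$. Let $(t_*,u_*)$ be the point of $O_1$ at time $1$. Define $g_1$ by
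\[
o+t_*e_+=(t_*,u_*+g_1).
\]
The functions $g_0,g_1,g_2$ are algebraic over $\mathbb{Q}$, and are analytic at $\ee=0$ near the point found below.

\begin{lemma}
\label{le:curve}
For small $\ee>0$ the equations $g_0=g_1=g_2=0$ have a non-degenerate solution $(a,\beta,c)$, analytic in $\ee$, with $1.28<\beta<1.29$ and $0.84<\lambda<0.925$. At this solution all terms of $O_1$, $O_2$ and the periodic orbit of $o$ have their prescribed signs strictly, except that $x_1=0$ for the last two.
\end{lemma}

\begin{proof}
At $\ee=0$ we have $g_1=\bar u-1/\beta$ and $g_0=1-\beta+c(2\bar u-1)$. By (\ref{eq:h}), the equations $g_0=g_1=0$ are solved non-degenerately by
\[
c=\frac{\beta(\beta-1)}{2-\beta},\qquad a=\frac{\beta^2-\beta+1}{\beta^3}-\frac{2(\beta-1)^2}{2-\beta}.
\]
On $[1.28,1.29]$ we have $a'(\beta)<0$, and $a$ decreases from $0.4299\ldots$ to $0.4032\ldots$. This gives the bounds on $a\beta^3$.

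The equation $g_2=0$ reads $a(\beta-a)-\beta(\beta-1)=0$. Its left-hand side is $0.007\ldots$ at $\beta=1.28$ and $-0.016\ldots$ at $\beta=1.29$. Its derivative is $a'(\beta)(\beta-2a)+a+1-2\beta<0$. So there is a simple root, and the implicit function theorem applies.

The signs for $O_1$ and $O_2$ follow from $0<a<1<\beta$ and $c>0$. For the periodic orbit, (\ref{eq:cycle}) gives $x_3=1-a/\beta$, $x_6=-ax_3$, $x_9=(\beta^2-\beta+1)/\beta^3$ and $x_{15}=(\beta-1)/\beta^2$. The other signs are evident.
\end{proof}

Call this curve $\Gamma$. Since $\cos\theta=c\ee/(2\sqrt\beta)$, the angle $\theta$ is a coordinate on it. Choose an affine complex coordinate on the plane, depending analytically on $\xi$, in which $q=0$ and $f^R$ is multiplication by $\Lambda=r{\rm e}^{{\rm i}\theta}$. Let $U$ be an open disc about $0$ that lies in $x>0$. On $\Gamma$ we have four structures.

\begin{enumerate}
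\item[(a)] Near a point $v\in U\setminus\{0\}$ of $O_1$, an iterate of $f$ is $v+z\mapsto Tz$, with $T$ linear and $\det T>0$. This map $T$ is not conformal. Indeed it is $A_LA_RA_L$ times a power of $A_R$. The off-diagonal entries of $A_LA_RA_L$ are $c\tau_L-\delta_R$ (upper) and $\ee(c\tau_L+\ee)$ (lower), so this matrix does not commute with $A_R$.
\item[(b)] Near a point $v'\in U$ of $O_2$, an iterate of $f$ is $v'+z\mapsto C(z)$. Here $C$ is continuous, and is linear on each side of a line through $0$, called the \emph{crease}. The ratio of its two determinants is $\kappa=\delta_R/\delta_L<-4$.
\item[(c)] A small open sector at $o$ around the direction $e_-$ lies in $x<0$ and is mapped into itself by $f^{21}=h_-$. The backward $f^R$-orbit of $o$ is admissible, since $X_{-2}\approx1-1/\beta$ and $X_{-1}\approx1+c/\beta$. So some disc $B\subset U$ follows a word into this sector.
\item[(d)] Let $E(t)$ be the image of $o+te_+$ under the four half-maps that carry $O_1$ from time $1$ to $q$. The line $E$ passes through $0$, at $t=t_*$. For parameters near $\Gamma$, its signed distance from $0$ is a non-vanishing multiple of $g_1$.
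\end{enumerate}

If an open set follows a word into the sector in (c), let $S(z)$ be the $e_-$-coordinate of the image of $z$. Here we use the eigenbasis of $M_-$, centered at the fixed point of $h_-$. The affine function $S$ is positive on the set. We call the direction of $\ker dS$ the \emph{strong direction}.

\subsection{A tangency with irrational moduli}
\label{sub:tangency}

We use the following theorem of Maurin \cite{Ma08}; see also \cite{BoHa10}. Let an irreducible algebraic curve in $(\bC^*)^n$ be defined over $\overline{\mathbb{Q}}$, and suppose no non-trivial relation $\prod z_i^{k_i}=1$, with $k_i\in\bZ$, holds identically on it. Then only finitely many of its points satisfy two such relations with linearly independent exponent vectors.

\begin{lemma}
\label{le:tangency}
There is a compact arc of $\Gamma$, and an open ellipse $B'\subset U$ that varies continuously along it and follows a fixed word into the sector, with the following property. For arbitrarily large $k$ the arc contains a point $\xi_*$ at which
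\begin{enumerate}
\item[i)] the line $\Lambda^kE$ has the strong direction of $B'$, and passes through a point $b$ of the concentric half-size ellipse;
\item[ii)] $(g_0,g_1,g_2,g_3)$ are local coordinates on parameter space, where $g_3$ is the sine of the angle between $\Lambda^kE$ and the strong direction;
\item[iii)] $\theta/\pi$ and $\ln|\delta_L|/\ln\delta_R$ are irrational.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on a short compact arc on which $B$ can be kept fixed. Let $\psi_0$ be the angle of the strong direction of $B$. For large $n$ put $B'=v+T^{-1}\Lambda^{-n}B$. Its strong direction has angle $\psi_n=\arg T^{-1}{\rm e}^{{\rm i}(\psi_0-n\theta)}$. Let $\psi$ be $\psi_n$ minus the angle of $E$. Then
\[
\frac{d\psi}{d\theta}=-nJ(\psi_0-n\theta)+\cO(1),
\]
where $J>0$ is the derivative of the action of $T^{-1}$ on directions. By (a), $J$ is not constant. So for large $n$, the analytic function $\psi$ is not an affine function of $\theta$.

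Also, $\psi_n$ makes many turns along the arc, while $B'$ stays close to $v\ne0$. So at some parameter value the line through $0$ with angle $\psi_n$ contains the center of $B'$. Fix $n$, and restrict to a subarc on which this line meets the half-size ellipse. For all large $k$, the function $g_3=\sin(k\theta-\psi)$ has simple zeros on this subarc, and their number tends to infinity with $k$. These zeros satisfy (i) and (ii).

The functions ${\rm e}^{2{\rm i}\theta},{\rm e}^{2{\rm i}\psi},\delta_L,\delta_R$ are algebraic over $\overline{\mathbb{Q}}(\ee)$. For ${\rm e}^{2{\rm i}\psi}$ this holds because it is a cross-ratio of the two real directions and the two complex eigendirections of $A_R$. So these four functions trace an arc of an irreducible curve over $\overline{\mathbb{Q}}$.

Suppose a multiplicative relation holds identically on this curve. Taking arguments shows that its first two exponents vanish, since $\psi$ is not affine in $\theta$. What remains gives $\ee^{i-2j}\beta^j=1$. This identity extends analytically to $\ee\to0$, where $\beta>1$, so $i=j=0$. Hence Maurin's theorem applies.

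Each of our zeros satisfies $({\rm e}^{2{\rm i}\theta})^k={\rm e}^{2{\rm i}\psi}$. A failure of (iii) would be a second, independent relation. So (iii) fails at only finitely many points of the arc.
\end{proof}

%=====================================================================
\section{Perturbations from the codimension-four point}
\label{sec:perturb}

When $g_0$ is small and positive the period-$21$ solution is absent, but orbits linger near $o$. We show that two such passages contract a fixed disc conformally, by an arbitrarily large factor. Expansion near $q$ then restores the disc to its original size, and on the way it can be folded as often as we wish.

\subsection{An arbitrarily strong contraction}

\begin{lemma}
\label{le:base}
Let $\xi_*$ be as in Lemma \ref{le:tangency}, with $k$ sufficiently large. There are a closed disc $D\subset U$ and an invertible affine map $G_0$ with the following property. Let $w\in\bC$ and $i\in\bZ$ satisfy $\Lambda^{-i}(G_0(D)+w)\subset U$. Then there are parameters tending to $\xi_*$, and words $\cS$ followed by $D$ at these parameters, for which $f^{\cS}\to\Lambda^{-i}(G_0+w)$.
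\end{lemma}

\begin{proof}
\emph{One passage.}
With the origin at $o$ and $e_1=(1,0)$, continuity gives
\[
h_\pm(z)=M_\pm z+g_0(I-M_-)e_1 .
\]
For $g_0>0$, rescale $z$ by $g_0$, and consider points near $e_1+se_-$ with $0.93\le s\le0.99$. Their forward orbits under $h_+$ stay in $x>0$. Indeed by (\ref{eq:h}), each step multiplies $x$ by at least $\gamma/2$ and leaves $|u|\le2x$. In the eigenbasis of $M_+$, centered at the fixed point of $h_+$, the $e_+$-coordinate of $e_1+se_-$ is $\sigma_0-\sigma_1s$, where $\sigma_0,\sigma_1=1+\cO(\ee)$.

In this paragraph all quantities are evaluated at $\xi_*$. For each large $m$ choose $n$ so that
\[
\lambda^n\gamma^mS(b)=\frac{t_*s}{\sigma_0-\sigma_1s}\qquad\text{for some }s\in[0.94,0.98].
\]
This is possible because the extreme values of the right-hand side have ratio greater than $3>1/\lambda$. Pass to a subsequence along which $s\to s_*$, and put $\eta_m=\lambda^nS(b)/s_*$. Then $n=\cO(m)$, and $\eta_m$ is exponentially small in $m$.

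Consider the three-dimensional box of parameters
\begin{equation}
g_0=p\,\eta_m,\qquad|p-1|\le p_0,\qquad g_2=0,\qquad|g_1|,|g_3|\le m^{-2},
\label{eq:box}
\end{equation}
where $p_0$ is small and fixed. On this box, a power with exponent $\cO(m)$ of any non-vanishing smooth function of $\xi$ equals its value at $\xi_*$ times $1+o(1)$.

Let $P$ be the affine map obtained by following the word of $B'$, then $h_-^n$, then $h_+^m$, and then the four half-maps in (d). After $h_-^n$, the rescaled image of $z$ tends to $e_1+se_-$ with $s=s_*S(z)/(pS(b))$. Hence
\begin{equation}
P(z)=E(t)+\cO(\eta_m),\qquad t=t_*\,\frac{p\,\sigma_0-\sigma_1s_*S(z)/S(b)}{\sigma_0-\sigma_1s_*}+o(1).
\label{eq:P}
\end{equation}
Up to an exponentially small error, the matrix $DP$ is a multiple of $E'\otimes dS$, with a coefficient that has a non-zero limit.

This itinerary is followed for $p$ near $1$ and $z$ in a neighborhood $N$ of $b$. To see this, note that $s$ then lies in $[0.93,0.99]$, so $s>\lambda$. The first $n$ iterates under $h_-$, counting the starting point, therefore lie in $x<0$. The next $m$ iterates lie in $x>0$, within $o(1)$ of the segment from $o$ to $o+2t_*\gamma^{-1}e_+$. On this segment $X=\cO(\ee^2)$, so the signs in (\ref{eq:cycle}) are unchanged. The last four steps are close to $O_1$.

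By compactness, the size of $N$ is independent of $k$. The point $\Lambda^{-k}b$ lies on $E$, at distance $\cO(r^{-k})$ from $0$. So for large $k$ there is an interior point $z_1$ of $N$ that is sent to $\Lambda^{-k}b$ by the limit of (\ref{eq:P}) with $p=1$. Fix such a $k$. Choose a disc $D$ about $z_1$, and $p_0$, so small that $\Lambda^kP(D)\subset N$ for all large $m$. Then $P\Lambda^kP$ is an iterate of $f$ on $D$.

\medskip\noindent\emph{Two passages.}
If ${\rm trace}(\Lambda^kDP)=0$, the Cayley--Hamilton theorem gives
\[
DP\,\Lambda^k\,DP=-\det(\Lambda^kDP)\,\Lambda^{-k},
\]
which is conformal. Let $\omega_m\in\bC^*$ be the value of the right-hand side at $\xi_*$. It is exponentially small. On (\ref{eq:box}) the right-hand side is $\omega_m(1+o(1))$. Passing to a further subsequence, choose integers $l_m=\cO(m)$ with $\Lambda(\xi_*)^{l_m}\omega_m\to\omega\ne0$. We solve the three real equations
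\begin{equation}
P\Lambda^kP(z_1)-\Lambda(\xi_*)^{-l_m}w=0,\qquad{\rm trace}(\Lambda^kDP)=0
\label{eq:solve}
\end{equation}
in the box (\ref{eq:box}).

In the limit $m\to\infty$, changing $p$ moves $\Lambda^kP(z_1)$ from $b$ in the strong direction, and this does not change $S$. So by (\ref{eq:P}), the component along $E$ of the first expression in (\ref{eq:solve}) tends uniformly to a non-zero multiple of $p-1$. By (d), its normal component is a non-vanishing multiple of $g_1$, plus an exponentially small term. The trace is a multiple of $g_3$, with coefficient bounded away from zero, plus an exponentially small term.

For large $m$, each of these three functions therefore has opposite signs on one pair of opposite faces of the box. The Poincar\'e--Miranda theorem gives a solution of (\ref{eq:solve}). At these solutions,
\[
\Lambda^{l_m-i}P\Lambda^kP(z)\to\Lambda^{-i}\big(\omega(z-z_1)+w\big).
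\]
The last $l_m-i$ iterates lie in $U$, because the final one does. Take $G_0(z)=\omega(z-z_1)$.
\end{proof}

\subsection{Compositions of folds}

Fix compact sets $B_1,\ldots,B_p\subset D$. We consider tuples $G=(G_j)$ of invertible affine maps, and call the sets $G_j(B_j)$ the \emph{images} of $G$. Let $\cC$ be the set of such tuples that are limits of tuples $(f^{\cS_j})$, where the parameters tend to $\xi_*$ and each $B_j$ follows the non-empty word $\cS_j$.

The set $\cC$ is closed. It is also preserved by composition with a further iterate of $f$ at $\xi_*$, provided each image follows a word. Call $G$ \emph{attainable} if $\Lambda^{-i}(G+w)\in\cC$ for all $w\in\bC$ and $i\in\bZ$ for which its images lie in $U$. For each $w$ it suffices to check large $i$. Attainable tuples form a closed set that is invariant under translations and $\Lambda^{\pm1}$. By Lemma \ref{le:base}, $(G_0,\ldots,G_0)$ is attainable.

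\begin{lemma}
\label{le:attain}
If $G$ is attainable, so is $A\circ G$ for every invertible affine map $A$. So is $C\circ G$, provided each image of $G$ lies strictly on one side of the crease.
\end{lemma}

\begin{proof}
Let $R_\phi$ denote rotation by $\phi$. For large $l$ we have $v+\Lambda^{-l}G\in\cC$. Applying (a), and then $\Lambda^{l-i}$, gives $\Lambda^{-i}R_{l\theta}TR_{-l\theta}G\in\cC$. Since $\theta/\pi$ is irrational, we may let $l\theta$ tend to any $\phi$ modulo $2\pi$. So for all large $i$,
\begin{equation}
\Lambda^{-i}R_\phi TR_{-\phi}G\in\cC .
\label{eq:snap}
\end{equation}
By (b), the same holds with $C$ in place of $T$, if each image of $R_{-\phi}G$ lies strictly on one side of the crease.

\medskip\noindent\emph{Matrices with positive determinant.}
Let $H$ be the closed semigroup of invertible matrices that preserve attainability. It contains $\Lambda^{\pm1}$. By (\ref{eq:snap}) applied to $G+w$, it contains every $R_\phi TR_{-\phi}$. Write $T=R_\alpha\Sigma$, with $\Sigma$ symmetric, positive and not scalar. Put $d=\det T$ and $\Sigma_\phi=R_\phi\Sigma R_{-\phi}$. Then $H$ contains all products $R_{j\alpha}\Sigma_{\phi_1}\cdots\Sigma_{\phi_j}$.

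Take the polar decomposition $\Sigma_\phi\Sigma=R_\varrho Q$. Since $\Sigma_{\phi+\pi/2}=d\,\Sigma_\phi^{-1}$, we have $\Sigma_{\phi+\pi/2}\Sigma_{\pi/2}=d^2R_\varrho Q^{-1}$. Conjugating by $R_{-\varrho}$ shows that $d^2Q^{-1}R_\varrho$ is also a product of two matrices $\Sigma_{\phi'}$. Hence $d^2R_{4\alpha+2\varrho}\in H$. The angle $\varrho$ is continuous in $\phi$. It vanishes for $\phi=0$, but not for $0<\phi<\frac\pi2$, where $\Sigma_\phi\Sigma$ is not symmetric.

Now $H\cap\bC^*$ is a group, because its image in the compact group $\bC^*/\Lambda^{\bZ}$ is a closed semigroup. It therefore contains an arc of rotations, and so all rotations. It also contains $r$ and $d^2$. Here $r^2=\delta_R$, and $d$ is $\delta_L^2$ times a power of $\delta_R$. By Lemma \ref{le:tangency}(iii), $H\supset\bC^*$. Finally, the ratios of the singular values of $\Sigma R_\phi\Sigma$ fill an interval with left endpoint $1$. By the singular value decomposition, and taking powers, $H$ contains every matrix with positive determinant.

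\medskip\noindent\emph{The map $C$.}
Let $e$ span the crease, so that $C(z+se)=C(z)+se'$ with $e'\ne0$. Apply the version of (\ref{eq:snap}) for $C$ to the attainable tuple $R_\phi(G+se)$. This shows that
\[
r^{-l}R_\phi(C\circ G+se')\in\cC
\]
for all $\phi,s,l$ for which its images lie in $U$. Given $w$, choose $\phi_l$ and $s_l>0$ with $r^{-l}R_{\phi_l}s_le'=v+r^{-l}w$. Then $\phi_l$ has a limit $\phi_\infty$ that is independent of $w$, and
\[
v+r^{-l}(R_{\phi_l}C\circ G+w)\in\cC .
\]
Apply (a) and $\Lambda^{l-i}$, and let $l\to\infty$ with $l\theta\to0$ modulo $2\pi$. We find that $TR_{\phi_\infty}C\circ G$ is attainable. Hence so is $C\circ G$.

One of the two linear pieces of $C$ has negative determinant. Translating all images to that side of the crease shows that $H$ contains this piece. Thus $H=GL_2(\bR)$.
\end{proof}

A \emph{fold} is a continuous map that is the identity on one side of a line, and is affine with determinant $\kappa$ or $1/\kappa$ on the other side. Every fold has the form $A\circ C\circ A'$ with $A,A'$ affine. A composition of folds and invertible affine maps is \emph{clean} on a set if, at each fold, the current image of the set lies strictly on one side of the line. The following lemma is proved in Appendix \ref{app:folds}.

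\begin{lemma}
\label{le:folds}
Let $B_1,\ldots,B_p$ be a row, let $d>0$, and let $G_j$ be affine maps with determinants in $d\kappa^{\bZ}$. Some composition of folds and invertible affine maps is clean on each $B_j$ and agrees with $G_j$ near $B_j$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:universal}]
Choose $d>0$ with $\ln d/\ln|\kappa|$ irrational. Since $\kappa<0$, the numbers $d^m\kappa^i$, with $m\ge1$ and $i\in\bZ$, are dense in $\bR$. After an arbitrarily small change, each $F_j$ is therefore a composition of affine maps with determinants in $d\kappa^{\bZ}$. Choose the translations in these factors so that the $K_j$, together with all their intermediate images, form a row. Let $\Phi$ map this row into $D$, and take the resulting sets as $B_1,\ldots,B_p$.

Consider the tuple that applies to each set its next factor, conjugated by $\Phi$. We may take $\Phi$ so contracting that the images of this tuple lie in $D$. By Lemmas \ref{le:base}--\ref{le:folds} the tuple is attainable, so it belongs to $\cC$. For a sufficiently good approximation, each intermediate image of $\Phi(K_j)$ lies in any prescribed neighborhood of its limit. So we apply the above with the intermediate sets slightly enlarged. Concatenating the resulting words gives the $\cS_j$.
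\end{proof}

%=====================================================================
\section{Discussion}
\label{sec:conc}

\subsubsection*{Summary and conclusions}

The scaling laws of \cite{Si14b} describe neighborhoods of special parameter values in which $K$ attractors of a given sequence coexist. These neighborhoods shrink to a point or a curve as $K\to\infty$. Theorem \ref{th:main} shows that when all periodic solutions are counted, there is one open set that serves for every $K$.

No individual sequence of solutions is claimed to persist. The programs in \S\ref{sub:renorm} are chosen afresh at each level of renormalization, so the symbol sequences depend on the parameters. What persists is the mechanism that produces them.

\subsubsection*{Newhouse regions}

In Newhouse's construction each new sink is produced by a further perturbation, and this yields a residual set. Here each new sink is found by a further choice of initial condition, with the map held fixed. This is why the result holds at every point of an open set. In particular, the analogue of the Palis finiteness conjecture fails for (\ref{eq:f}), both for density and for measure. The setting is minimal, since the map has two pieces and a continuous two-piece affine map of the line has only finitely many attracting periodic solutions.

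\subsubsection*{Outlook}

The open set obtained here is presumably extremely small, and the proof does not give explicit coordinates for it. It lies in the non-invertible regime, which is needed for the orbits $O_1$ and $O_2$, and nothing is asserted about $\delta_L\delta_R>0$. Any finite number of the attractors persists for small $\mu>0$ when higher-order terms are added to (\ref{eq:f}). It remains to determine whether infinitely many can do so.

\appendix

%=====================================================================
\section{Proof of Lemma \ref{le:algebra}}
\label{app:algebra}

Let $\mathsf E,\mathsf H,\mathsf F$ be the standard basis of $\mathfrak{sl}_2$. Put $u_t=I+t\mathsf E$ and $h_a=\diag(a,1)$, and let $w$ be rotation by $\frac\pi2$. Then
\[
\Ad_{u_t}\mathsf F=\mathsf F+t\mathsf H-t^2\mathsf E,\qquad\Ad_{u_t}\mathsf H=\mathsf H-2t\mathsf E,\qquad\Ad_{h_a}=\diag(a,1,a^{-1}).
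\]

\subsubsection*{The ring generated by $\rho(G)$}

Let $\mathcal I$ be the set of sums $\sum n_g\rho(g)$ with $n_g\in\bZ$ and $\sum n_g=0$. It is a two-sided ideal in the ring generated by $\rho(G)$. We claim that
\begin{equation}
\mathcal I=M_3(\bA)\times M_2(\bA).
\label{eq:ring}
\end{equation}
The ideal contains $\rho(2I)-1=(0,1)$. So it contains the second factor, since $G$ additively spans $M_2(\bA)$. In the first factor it contains $(\Ad_{u_1}-1)^2$, which is $-2$ times the matrix unit taking $\mathsf F$ to $\mathsf E$. Multiplying by $\Ad_{h_a}$ gives all $\bA$-multiples of this unit. Multiplying on either side by $\Ad_w$ and $\Ad_{u_1}-1$ then gives the other eight units. This proves (\ref{eq:ring}).

In particular $1\in\mathcal I$, so there is a relation $\sum n_g\rho(g)=0$ with $\sum n_g=1$. Also $\sum_{d\in D_4}\rho(gd)=0$ for every $g$. Adding $s\ge1$ relations of this second kind makes all coefficients non-negative. Taking inverses gives a balanced list of length $k=8s+1$. A balanced list of length $k-1$ is given by $s$ copies of $D_4$.

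\subsubsection*{Reduction to a cocycle on $G$}

Let $\mathcal F$ be the dual of the space of assignments. As a linear function of the assignment, the defect of a word is an element of $\mathcal V=V\otimes\mathcal F$. Let $N\subset\mathcal V$ be the set of defects of words with product $I$. It is closed under addition.

Take an Eulerian circuit of the directed Cayley graph of $D_4$. It spells a non-empty word with product $I$ and zero defect, since $\sum_d\rho(d)=0$. Given a word $W$ with product $I$, insert one copy of $W$ at each of the eight vertices, with one copy at the very beginning. The result still has zero defect, and it begins with $W$. So $-c(W)\in N$, and $N$ is a group.

Placing $W$ between two words with mutually inverse products changes their total defect by $\rho(A)c(W)$, and $A\in G$ can be arbitrary. So $N$ is invariant under $\rho(G)$. Two words with the same product have defects that differ by an element of $N$, as is seen by preceding both with a word for the inverse. Hence $c$ descends to a cocycle $G\to\mathcal V/N$.

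It suffices to show that this cocycle has the form $v-\rho(A)v$. For then any word for $A$ can be corrected, by a word with product $I$, to satisfy (\ref{eq:coboundary}) exactly. By (\ref{eq:ring}), $\mathcal V/N=\mathfrak{sl}_2(Q_1)\oplus Q_2^2$ for some $\bA$-modules $Q_1$ and $Q_2$. We treat the two summands separately.

\subsubsection*{Every cocycle is a coboundary}

On $Q_2^2$, the fact that $2I$ is central gives $c(A)=(A-I)\,c(2I)$, as required.

On $\mathfrak{sl}_2(Q_1)$ we can divide by $8$. So after subtracting a coboundary, $c$ vanishes on $D_4$. Since $h_a$ commutes with $\diag(1,-1)$, we have $c(h_a)=\alpha_a\mathsf H$. Write $c(u_t)=x(t)\mathsf E+y(t)\mathsf H+z(t)\mathsf F$. The relation $h_au_t=u_{at}h_a$ gives
\[
z(at)=z(t)/a,\qquad y(at)=y(t),\qquad x(at)=a\,x(t)+2at\,\alpha_a .
\]
Every additive map from $\bA$ to an $\bA$-module is $\bA$-linear. The relation $u_su_t=u_{s+t}$ shows that $z$ is additive. With $a=2$ we get $3z=0$, so $z=0$. Then $y$ is additive, so $y=0$. Then $x$ is additive, so $\alpha_a=0$.

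Finally, $g=u_1w$ satisfies $g^3=-I$. Thus $x(1)\,(\mathsf E+\Ad_g\mathsf E+\Ad_g^2\mathsf E)=0$. The $\mathsf H$-coefficient of the bracket is $-1$, so $x=0$. Hence $c$ vanishes on generators of $G$. \qed

%=====================================================================
\section{Proof of Lemma \ref{le:folds}}
\label{app:folds}

We first show the following. If compact sets $P,P'$ are strictly separated by a line, and $g$ is affine with determinant in $\kappa^{\bZ}$, then some clean composition of folds is the identity near $P$ and equals $g$ near $P'$.

Call the pair \emph{distant} if there is an affine function $\ell$ with $\ell(P)\subset[-1,0]$ and $\ell(P')\subset[L,\infty)$, for some $L\ge1$. One fold makes the pair distant. To see this, take the separating line to be $x=0$, with $P'$ on the right, and apply $(x,y)\mapsto(\kappa x,y+Nx)$ in $x>0$, with $N$ large.

Given a distant pair, fold $P'$ about $\ell=s$ with ratio $\kappa$, where $s>0$ is small. Fold it back about $\ell=s'$ with ratio $1/\kappa$, along the same direction. Both folds are clean and fix $P$ if $s-|\kappa|(L-s)<s'<-1$. Together they translate $P'$ along the chosen direction, and change $\ell$ by $(s'-s)(1-1/\kappa)$. Since $\kappa<-4$, we obtain every translation that changes $\ell$ by an amount in $[-5L,-2]$.

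Choosing the direction almost parallel to the level lines of $\ell$, we can send $P'$ arbitrarily far away. From there, taking $\ell$ to increase along the displacement, we can send it to any prescribed position. So all translations of $P'$ are available.

Any linear map with eigenvalues $1$ and $\kappa^{\pm1}$ can now be applied to $P'$. First move $P'$ far to one side of a suitable line near $P$, and then fold. The pair remains distant. These linear maps generate all matrices with determinant in $\kappa^{\bZ}$, since products of two of them include all shears. This proves the statement above.

For the lemma, a preliminary scaling reduces to $d=1$. Number the row from the right. For $j=1,\ldots,p$ in turn, apply $G_j-(N_j,0)$ to $B_j$, which is then the rightmost set, and fix the others. Here $0\ll N_1\ll\cdots\ll N_p$, and we put $N_0=0$. Then for $j=p,\ldots,1$, translate the images of $B_j,\ldots,B_p$ together by $(N_j-N_{j-1},0)$. At each stage a vertical line separates the sets that are moved from the others. \qed

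%=====================================================================
\begin{thebibliography}{99}
\small

\bibitem{Be16} P.~Berger. Generic family with robustly infinitely many sinks. \emph{Invent. Math.}, 205:121--172, 2016.

\bibitem{BeBi26} P.~Berger and S.~Biebler. $C^\infty$-Kolmogorov typicality of maps exhibiting infinitely many sinks. arXiv:2612.43810.

\bibitem{BoHa10} E.~Bombieri, P.~Habegger, D.~Masser and U.~Zannier. A note on Maurin's theorem. \emph{Rend. Lincei Mat. Appl.}, 21:251--260, 2010.

\bibitem{BoDi02} C.~Bonatti and L.J.~D\'{\i}az. On maximal transitive sets of generic diffeomorphisms. \emph{Publ. Math. IH\'ES}, 96:171--197, 2003.

\bibitem{DoLa08} Y.~Do and Y.-C.~Lai. Multistability and arithmetically period-adding bifurcations in piecewise smooth dynamical systems. \emph{Chaos}, 18:043107, 2008.

\bibitem{DuNu99} M.~Dutta, H.E.~Nusse, E.~Ott, J.A.~Yorke and G.~Yuan. Multiple attractor bifurcations: a source of unpredictability in piecewise smooth systems. \emph{Phys. Rev. Lett.}, 83:4281--4284, 1999.

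\bibitem{Ga86} P.~G\'acs. Reliable computation with cellular automata. \emph{J. Comput. System Sci.}, 32:15--78, 1986.

\bibitem{GaPi24} J.P.~Gaiv\~ao and B.~Pires. Multi-dimensional piecewise contractions are asymptotically periodic. arXiv:2405.08444.

\bibitem{GaTr83} J.-M.~Gambaudo and C.~Tresser. Simple models for bifurcations creating horseshoes. \emph{J. Stat. Phys.}, 32:455--476, 1983.

\bibitem{KoCo94} P.~Koiran, M.~Cosnard and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoret. Comput. Sci.}, 132:113--128, 1994.

\bibitem{Ma08} G.~Maurin. Courbes alg\'ebriques et \'equations multiplicatives. \emph{Math. Ann.}, 341:789--824, 2008.

\bibitem{MiTu26} D.~Mints and D.~Turaev. High order tangencies, paratangencies, and universal dynamics. arXiv:2611.29561.

\bibitem{Mo90} C.~Moore. Unpredictability and undecidability in dynamical systems. \emph{Phys. Rev. Lett.}, 64:2354--2357, 1990.

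\bibitem{Ne74} S.E.~Newhouse. Diffeomorphisms with infinitely many sinks. \emph{Topology}, 13:9--18, 1974.

\bibitem{NePa83} S.~Newhouse, J.~Palis and F.~Takens. Bifurcations and stability of families of diffeomorphisms. \emph{Publ. Math. IH\'ES}, 57:5--71, 1983.

\bibitem{NuYo92} H.E.~Nusse and J.A.~Yorke. Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems. \emph{Physica D}, 57:39--57, 1992.

\bibitem{Pa00} J.~Palis. A global view of dynamics and a conjecture on the denseness of finitude of attractors. \emph{Ast\'erisque}, 261:335--347, 2000.

\bibitem{Si14} D.J.W.~Simpson. Sequences of periodic solutions and infinitely many coexisting attractors in the border-collision normal form. \emph{Int. J. Bifurcation Chaos}, 24, 2014. arXiv:1312.2651.

\bibitem{Si14b} D.J.W.~Simpson. Scaling laws for large numbers of coexisting attracting periodic solutions in the border-collision normal form. \emph{Int. J. Bifurcation Chaos}, 24, 2014. arXiv:1403.4678.

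\bibitem{Si16} D.J.W.~Simpson. Border-collision bifurcations in $\bR^N$. \emph{SIAM Rev.}, 58:177--226, 2016.

\bibitem{Si20} D.J.W.~Simpson. Unfolding codimension-two subsumed homoclinic connections in two-dimensional piecewise-linear maps. \emph{Int. J. Bifurcation Chaos}, 30, 2020. arXiv:1907.02653.

\bibitem{SiTu17} D.J.W.~Simpson and C.P.~Tuffley. Subsumed homoclinic connections and infinitely many coexisting attractors in piecewise-linear maps. \emph{Int. J. Bifurcation Chaos}, 27, 2017. arXiv:1611.00067.

\bibitem{TeYo86} L.~Tedeschini-Lalli and J.A.~Yorke. How often do simple dynamical processes have infinitely many coexisting sinks? \emph{Comm. Math. Phys.}, 106:635--657, 1986.

\bibitem{Tu15} D.~Turaev. Maps close to identity and universal maps in the Newhouse domain. \emph{Comm. Math. Phys.}, 335:1235--1277, 2015.

\bibitem{ViKn99} L.~Viola, E.~Knill and S.~Lloyd. Dynamical decoupling of open quantum systems. \emph{Phys. Rev. Lett.}, 82:2417--2421, 1999.

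\end{thebibliography}

\end{document}
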